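\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\begin{center}
{\Large\bf Riesz transforms of higher-order Schr\"odinger type\\[2pt]
operators without off-diagonal estimates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L=L_0+V$ on $\RN$, where $L_0$ is a self-adjoint elliptic operator of
order $2m$ with bounded measurable coefficients and $V$ is a strongly
subcritical signed potential. Deng, Ding and Yao proved that $\nabla^mL^{-1/2}$
is bounded on $L^q$ for $\max\{1,\frac{2N}{N+2m}\}<q\le2$, and is of weak type
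at the lower endpoint if $N\ne2m$. We give a short proof of the whole theorem.
One Caccioppoli inequality and the spectral theorem yield a weighted $L^2$
estimate for the adjoint. The theorem then follows from Sobolev's inequality on
the classical Calder\'on--Zygmund cubes. As an application, we obtain an
$L(\log L)^{1/2}$ endpoint estimate for $N=2m$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $m,N\ge1$ and functions
$a_{\alpha,\beta}=\overline{a_{\beta,\alpha}}\in L^\infty(\RN,\mathbb C)$,
$|\alpha|=|\beta|=m$. Let $L_0$ be the operator given by the form
\[
\Q_0(u,\varphi)=\sum_{|\alpha|=|\beta|=m}\int_{\RN}a_{\alpha,\beta}\,
\partial^\beta u\,\overline{\partial^\alpha\varphi}\,dx,
\qquad u,\varphi\in W^{m,2}(\RN),
\]
and suppose that $\Q_0(u,u)\ge\rho\|\nabla^mu\|^2$ for some $\rho>0$. Here
$\nabla^ju=(\partial^\alpha u)_{|\alpha|=j}$, and $\|\cdot\|$ always denotes the
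norm of $L^2(\RN)$. For a real potential $V=V_+-V_-\in L^1_{\rm loc}(\RN)$, put
\begin{gather*}
\Q(u,\varphi)=\Q_0(u,\varphi)+\int_{\RN}Vu\overline\varphi\,dx,\\
D(\Q)=\Big\{u\in W^{m,2}(\RN):\ \int_{\RN}V_+|u|^2dx<\infty\Big\}.
\end{gather*}
The only hypothesis on $V$ is strong subcriticality: for some $\mu\in[0,1)$,
\[
\int_{\RN}V_-|u|^2dx\le\mu\Big(\Q_0(u,u)+\int_{\RN}V_+|u|^2dx\Big),
\qquad u\in D(\Q).
\]
The form $\Q$ is then densely defined, symmetric, nonnegative and closed. Let
$L=L_0+V$ be the corresponding self-adjoint operator. Following \cite{DDY}, we
write $\mathscr A_m$ for the class of all such $L$. By the second representation
theorem \cite[Theorem VI.2.23]{Ka}, $A=L^{1/2}$ has domain $D(\Q)$, and
\begin{equation}\label{coercive}
\Q(u,\varphi)=\langle Au,A\varphi\rangle,\qquad
\|Au\|^2=\Q(u,u)\ge(1-\mu)\rho\,\|\nabla^mu\|^2 .
\end{equation}
Thus $A$ is injective and has dense range. The Riesz transform
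$T=\nabla^mL^{-1/2}$ is the unique $L^2$-bounded operator such that
\begin{equation}\label{defT}
TA\varphi=\nabla^m\varphi,\qquad\varphi\in D(\Q).
\end{equation}

We are concerned with the behaviour of $T$ on $L^q$ for $q<2$. For $V=0$ and
rough coefficients, the basic results are due to Blunck and Kunstmann
\cite{BK04} and, in the second order case, to Hofmann and Martell \cite{HM}; see
also Auscher \cite{Au}. They extend the method of Duong and McIntosh \cite{DM}
and Coulhon and Duong \cite{CD} to operators without Gaussian heat kernel
bounds. Subcritical potentials were treated by Assaad \cite{As} and Assaad and
Ouhabaz \cite{AO} for $m=1$, and the operator $\Delta^2-\gamma|x|^{-4}$ by
Gregorio and Mildner \cite{GM}.

More recently, Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free
weak type $(1,1)$ bound for the classical Riesz transform by solving an obstacle
problem. Their method has been extended to manifolds \cite{CJLL} and to other
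second order operators \cite{Ou}. The obstacle decomposition rests on the
sub-Markov property, which is not available for $m\ge2$. For the full class
$\mathscr A_m$ one has the following theorem of Deng, Ding and Yao
\cite[Theorem 1.1]{DDY}, stated there for $m\ge2$. Our purpose is to give a
short proof of it.

\begin{thm}\label{main}
Let $L\in\mathscr A_m$ and $p_0=\max\{1,\frac{2N}{N+2m}\}$.

{\rm(i)} For $p_0<q\le2$, the operator $\nabla^mL^{-1/2}$ is bounded on
$L^q(\RN)$.

{\rm(ii)} If $N\ne2m$, it is also of weak type $(p_0,p_0)$.
\end{thm}

\begin{rem}
For $N>2m\ge4$, neither end of this interval can be moved within the class
$\mathscr A_m$, by \cite[Theorem 3.1]{DDY}. Larger intervals under additional
hypotheses on $L_0$ and $V$ are the subject of \cite[Section 4]{DDY}, and are
not considered here.
\end{rem}

The proof in \cite{DDY} first obtains $L^2$ off-diagonal estimates for
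$e^{-tL}$, $tLe^{-tL}$ and $\sqrt t\,\nabla^me^{-tL}$ from Davies' perturbation
method \cite{Da} and a scaling argument. These are upgraded to $L^p$--$L^2$
off-diagonal estimates, and then used to bound $T(I-e^{-tL})^M$ on annuli. The
last step is the weak type criterion of Blunck and Kunstmann \cite{BK03}, whose
proof needs a Calder\'on--Zygmund decomposition and a maximal function argument.
We keep the Calder\'on--Zygmund cubes and Sobolev's inequality, and replace
everything else by one $L^2$ estimate.

\begin{thm}\label{key}
Let $L\in\mathscr A_m$, let $\Omega\subset\RN$ be bounded and open, and put
$d(x)=\operatorname{dist}(x,\RN\setminus\Omega)$. If
$h=(h_\alpha)_{|\alpha|=m}\in L^2(\RN)$ vanishes on $\Omega$, then
$T^*h\in W^{m,2}_{\rm loc}(\Omega)$ and
\[
\|d^m\nabla^mT^*h\|_{L^2(\Omega)}\le C\|h\|,
\]
where $C$ does not depend on $\Omega$ or $h$.
\end{thm}

This is a Caccioppoli inequality for the nonlocal equation $L^{1/2}v=0$, which
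$v=T^*h$ satisfies in $\Omega$. We apply it once, to the whole exceptional set
of the Calder\'on--Zygmund decomposition. It controls cubes of all sizes
together, so no interaction between different cubes has to be estimated.

\begin{rem}
Several ideas below come from earlier work. The equation $L^{1/2}T^*h=0$ in
$\Omega$ is the dual form of the locality property exploited in
\cite{OSS,CJLL}. Estimating the bad part in $L^2$ by duality is a feature of
\cite{DM,BK03,HM}, and Shen \cite{Sh} derives bounds for Riesz transforms from
interior estimates for solutions. Resolvents take the place of semigroups in
Auscher and Egert \cite{AE}, still through off-diagonal estimates. Lemma
\ref{cacc} is a weighted variant of the higher order Caccioppoli inequality, for
which see Barton \cite{Ba}. The weight $d$ plays the part that it has in the
Marcinkiewicz integral \cite[Chapters I and II]{St}.
\end{rem}

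Section 2 contains the proof of Theorem \ref{key}, and Section 3 deduces Theorem
\ref{main}. Section 4 treats the endpoint in dimension $N=2m$. Only textbook
results are quoted in the proofs. We write $a\lesssim b$ if $a\le Cb$, where $C$
depends only on $N$, $m$, $\rho$, $\mu$, $\max\|a_{\alpha,\beta}\|_{L^\infty}$
and, in Section 3, the exponent $p$.

\section{Weighted estimates}

In this section $L$, $\Omega$ and $d$ are as in Theorem \ref{key}, and
\[
D_\Omega=\{\varphi\in D(\Q):\ \varphi=0\text{ and }\nabla^m\varphi=0
\text{ a.e. outside }\Omega\}.
\]
In subsection \ref{s21} we estimate solutions of $(I+t^2L)u=0$ in $\Omega$. In
subsection \ref{s22} we write $T^*h$ as a superposition of such solutions.

\subsection{The Caccioppoli inequality for $I+t^2L$}\label{s21}

We use the regularized distance \cite[Chapter VI, Theorem 2]{St}. This is a
function $\sigma\in C^\infty(\Omega)$ such that, on $\Omega$,
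\[
c_1d\le\sigma\le c_2d,\qquad
|\partial^\gamma\sigma|\le C_\gamma d^{1-|\gamma|},
\]
with positive constants depending only on $N$ and $\gamma$. Set $\sigma=0$
outside $\Omega$. For an integer $k>m$, the product rule gives
\begin{equation}\label{sigma}
|\partial^\gamma(\sigma^k)|\le C_k\,\sigma^{k-|\gamma|},\qquad|\gamma|\le m,
\end{equation}
on $\Omega$. It follows that $\sigma^k\in C^m_c(\RN)$ and that \eqref{sigma}
holds on all of $\RN$. In particular, multiplication by $\sigma^k$ maps $D(\Q)$
into $D_\Omega$.

\begin{lem}\label{cacc}
Let $t>0$ and $u\in D(\Q)$, and suppose that
\begin{equation}\label{eq}
\langle u,\varphi\rangle+t^2\Q(u,\varphi)=0
\qquad\text{for all }\varphi\in D_\Omega .
\end{equation}
Then $\|d^{2m}\nabla^mu\|\lesssim t\|u\|$.
\end{lem}

\begin{proof}
Put $\eta=\sigma^{2m}$ and consider the finite quantities
\[
X_j=\|\sigma^{m+j}\nabla^ju\|\quad(0\le j\le m),\qquad
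Y=\max_{j<m}X_j,\qquad S=X_m+t^{-1}\|\eta u\|.
\]
We shall show that $S\lesssim Y\lesssim X_0$. This suffices, because the
Cauchy--Schwarz inequality then gives
\[
S^2\lesssim X_0^2\le\|\eta u\|\,\|u\|\le tS\|u\|,
\]
and hence $X_m\le S\lesssim t\|u\|$.

\emph{Step 1: $S\lesssim Y$.} For $|\alpha|=m$, Leibniz' rule and \eqref{sigma}
give
\[
\partial^\alpha(\eta u)=\eta\,\partial^\alpha u+E_\alpha,\qquad
\partial^\alpha(\eta^2u)=\eta\,(\eta\,\partial^\alpha u+F_\alpha),
\]
where $|E_\alpha|+|F_\alpha|\lesssim\sum_{j<m}\sigma^{m+j}|\nabla^ju|$. Thus
$\|E_\alpha\|+\|F_\alpha\|\lesssim Y$. Taking $\varphi=\eta^2u$ in \eqref{eq},
we get
\[
\Q(\eta u,\eta u)+t^{-2}\|\eta u\|^2=\Q(\eta u,\eta u)-\Q(u,\eta^2u)
\lesssim Y(X_m+Y).
\]
Indeed, the terms $V\eta^2|u|^2$ and
$a_{\alpha,\beta}\eta^2\partial^\beta u\,\overline{\partial^\alpha u}$ cancel in
the difference, and each remaining term contains an $E$ or an $F$. By
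\eqref{coercive},
\[
X_m^2\lesssim\|\nabla^m(\eta u)\|^2+Y^2\lesssim\Q(\eta u,\eta u)+Y^2 .
\]
Therefore $S^2\lesssim Y(S+Y)$, which gives $S\lesssim Y$.

\emph{Step 2: $Y\lesssim X_0$.} Let $1\le j<m$ and $|\alpha|=j$. Write
$\partial^\alpha=\partial_l\partial^\gamma$ with $|\gamma|=j-1$, and integrate
by parts:
\[
\int_{\RN}\sigma^{2m+2j}|\partial^\alpha u|^2dx
=-\int_{\RN}\partial_l\big(\sigma^{2m+2j}\partial^\alpha u\big)\,
\overline{\partial^\gamma u}\,dx\lesssim(X_j+X_{j+1})X_{j-1}.
\]
Since $X_m\lesssim Y$ by Step 1, we obtain $X_j^2\lesssim YX_{j-1}$. We may
assume $Y>0$, and then
\[
X_{j-1}/Y\gtrsim(X_j/Y)^2,\qquad1\le j<m.
\]
Start from an index $j<m$ with $X_j=Y$. After $j$ applications of this
inequality we reach $X_0/Y\gtrsim1$.
\end{proof}

\subsection{The weighted estimate for $T^*$}\label{s22}

\begin{proof}[\textbf{The proof of Theorem \ref{key}}]
Let $v=T^*h$, so that $\|v\|\lesssim\|h\|$. For $t>0$ put
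$R_t=(I+t^2L)^{-1}$ and
\[
u_t=tAR_tv=\theta(tA)v,\qquad\theta(s)=\frac{s}{1+s^2}.
\]
Then $u_t\in D(A)=D(\Q)$. As $A$ is injective, the spectral theorem gives
\begin{equation}\label{square}
\int_0^\infty\|u_t\|^2\frac{dt}t
=\|v\|^2\int_0^\infty\theta(s)^2\frac{ds}s=\frac12\|v\|^2 .
\end{equation}
If $\varphi\in D_\Omega$, then by \eqref{coercive} and \eqref{defT},
\[
\langle u_t,\varphi\rangle+t^2\Q(u_t,\varphi)
=t\langle(I+t^2L)R_tv,A\varphi\rangle
=t\langle v,A\varphi\rangle=t\langle h,\nabla^m\varphi\rangle=0 .
\]
So Lemma \ref{cacc} applies to $u_t$.

The lemma is useful where $t<d^m$. To gain decay for large $t$ as well, we pass
to the difference
\[
w_t=2u_{2t}-u_t=\psi(tA)v,\qquad
\psi(s)=2\theta(2s)-\theta(s)=\frac{3\,\theta(s)}{1+4s^2}.
\]
Since $\theta(2s)\le2\theta(s)$ and $0\le s\psi(s)\le\theta(s)$ for $s\ge0$, we
have $\|u_{2t}\|\le2\|u_t\|$ and $t\|Aw_t\|\le\|u_t\|$. Lemma \ref{cacc} and
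\eqref{coercive} therefore give, respectively,
\begin{equation}\label{two}
t^{-1}\|d^{2m}\nabla^mw_t\|\lesssim\|u_t\|,\qquad
t\|\nabla^mw_t\|\lesssim\|u_t\| .
\end{equation}

The map $t\mapsto w_t$ is continuous into $D(A)$ with the graph norm, and hence
into $W^{m,2}(\RN)$. So we may define
\[
v_n=\frac2\pi\int_{1/n}^nw_t\,\frac{dt}t\in W^{m,2}(\RN).
\]
Because $\int_0^\infty\psi(s)\frac{ds}s=\int_0^\infty\theta(s)\frac{ds}s
=\frac\pi2$, the spectral theorem shows that $v_n\to v$ in $L^2$. At each point
of $\Omega$, the substitution $t=d^m\tau$ gives
\[
\int_0^\infty\frac{d^{2m}}{t^2+t^{-2}d^{4m}}\,\frac{dt}t
=\int_0^\infty\frac{\tau\,d\tau}{1+\tau^4}=\frac\pi4 .
\]
By the Cauchy--Schwarz inequality in $t$, it follows that
\[
|d^m\nabla^mv_n|^2\le\frac1\pi\int_0^\infty
\big(t^2+t^{-2}d^{4m}\big)|\nabla^mw_t|^2\,\frac{dt}t
\qquad\text{a.e. in }\Omega .
\]
Integrating over $\Omega$ and using \eqref{two} and \eqref{square}, we obtain
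\[
\|d^m\nabla^mv_n\|_{L^2(\Omega)}^2
\lesssim\int_0^\infty\|u_t\|^2\frac{dt}t\lesssim\|h\|^2 .
\]
In particular $(v_n)$ is bounded in $W^{m,2}_{\rm loc}(\Omega)$. By weak
compactness, its limit $v$ belongs to this space and satisfies the same
estimate.
\end{proof}

\section{The Riesz transform on $L^q$ for $q\le2$}

Let $p_0\le p<2$, with $p>1$ if $N=2m$, and let $p'$ be the conjugate exponent.
Thus $p'\le\frac{2N}{N-2m}$ if $N>2m$, $p'<\infty$ if $N=2m$, and $p'\le\infty$
if $N<2m$. We recall two classical facts.

The first is Sobolev's inequality. On a cube $K$ of side $r$,
\begin{equation}\label{sobolev}
\|v\|_{L^{p'}(K)}\lesssim|K|^{\frac1{p'}-\frac12}
\big(\|v\|_{L^2(K)}+r^m\|\nabla^mv\|_{L^2(K)}\big),\qquad v\in W^{m,2}(K).
\end{equation}
For the unit cube see \cite[Theorems 4.12 and 5.2]{AF}; the general case follows
by scaling.

The second is the Calder\'on--Zygmund lemma \cite[Chapter I, Theorem 4]{St}. If
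$0\le g\in L^1(\RN)$, there are countably many cubes $K_i$ with disjoint
interiors such that
\begin{equation}\label{CZ}
|K_i|<\int_{K_i}g\,dx\le2^N|K_i|,\qquad
g\le1\ \text{ a.e. on }G=\RN\setminus\bigcup_iK_i .
\end{equation}

\begin{pro}\label{weak}
Let $L\in\mathscr A_m$ and let $p$ be as above. For $f\in L^p\cap L^2(\RN)$ and
$\lambda>0$,
\[
|\{|Tf|>\lambda\}|\lesssim\lambda^{-p}\|f\|_{L^p}^p .
\]
\end{pro}

\begin{proof}
By homogeneity we take $\lambda=1$. We may also assume that $f$ has bounded
support. Indeed, $T(f\chi_{B(0,n)})\to Tf$ in $L^2$, hence a.e.\ along a
subsequence, and Fatou's lemma then gives the general case.

Apply \eqref{CZ} to $g=|f|^p$, and put $M=\int g\,dx$. Then
\begin{equation}\label{M}
\sum_i|K_i|\le M,\qquad\|f\|_{L^2(G)}^2\le M .
\end{equation}
Let $r_i$ be the side of $K_i$, and let $\Omega$ be the union of the concentric
open cubes of side $3r_i$. Then $|\Omega|\le3^NM$, and $d\ge r_i$ on $K_i$. The
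set $\Omega$ is bounded, because each $K_i$ meets the support of $f$ and has
measure at most $M$.

Let $h$ vanish on $\Omega$, with $\|h\|\le1$, and put
\[
v=T^*h,\qquad c_i=\|v\|_{L^2(K_i)}+r_i^m\|\nabla^mv\|_{L^2(K_i)} .
\]
By Theorem \ref{key},
\[
\sum_ic_i^2\le2\|v\|^2+2\|d^m\nabla^mv\|_{L^2(\Omega)}^2\lesssim1 .
\]
By H\"older's inequality, \eqref{CZ} and \eqref{sobolev},
\begin{equation}\label{local}
\int_{K_i}|fv|\,dx\lesssim|K_i|^{1/2}c_i .
\end{equation}
Hence, by the Cauchy--Schwarz inequality and \eqref{M},
\[
|\langle Tf,h\rangle|=|\langle f,v\rangle|
\lesssim\|f\|_{L^2(G)}\|v\|+\sum_i|K_i|^{1/2}c_i\lesssim M^{1/2}.
\]
Taking the supremum over $h$ gives
$\|Tf\|^2_{L^2(\RN\setminus\Omega)}\lesssim M$. Therefore
\[
|\{|Tf|>1\}|\le|\Omega|+\|Tf\|_{L^2(\RN\setminus\Omega)}^2\lesssim M .
\qedhere
\]
\end{proof}

\begin{proof}[\textbf{The proof of Theorem \ref{main}}]
By density, $T$ extends to $L^p$ with the bound of Proposition \ref{weak}. If
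$N\ne2m$ we may take $p=p_0$, which is (ii). For (i), the case $q=2$ follows
from \eqref{coercive}. If $p_0<q<2$, choose $p\in(p_0,q)$ and apply the
Marcinkiewicz interpolation theorem between $p$ and $2$.
\end{proof}

\section{An application}

Theorem \ref{main} makes no endpoint assertion when $N=2m$. Since Theorem
\ref{key} does not involve $p$, we obtain one by changing only the embedding
used on each cube.

\begin{cor}
Let $N=2m$, $L\in\mathscr A_m$ and $\Phi(x)=x\sqrt{\log(e+x)}$. For
$f\in L^2(\RN)$ and $\lambda>0$,
\[
|\{|Tf|>\lambda\}|\lesssim\int_{\RN}\Phi(|f|/\lambda)\,dx .
\]
\end{cor}

\begin{proof}
Follow the proof of Proposition \ref{weak} with $g=\Phi(|f|)$. Since
$\Phi(x)\le1$ implies $x^2\le\Phi(x)$, \eqref{M} still holds, and only
\eqref{local} needs a new proof. We may assume $c_i>0$. Trudinger's inequality
\cite[Theorem 8.27]{AF}, rescaled to $K_i$, provides $\kappa=\kappa(N)>0$ such
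that
\[
\int_{K_i}\exp\big(\kappa^2|K_i|\,|v|^2/c_i^2\big)\,dx\le2|K_i| .
\]
For $x,y\ge0$ we have $xy\le\sqrt2\,\Phi(x)+e^{y^2}$, because either
$y^2\le2\log(e+x)$, or both $x$ and $y$ are at most $e^{y^2/2}$. Take $x=|f|$
and $y=\kappa|K_i|^{1/2}|v|/c_i$, and integrate over $K_i$. By \eqref{CZ}, this
gives \eqref{local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R. A. Adams and J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd
edition, Academic Press, 2003.

\bibitem{As} J. Assaad, \emph{Riesz transforms associated to Schr\"odinger
operators with negative potentials}, Publ. Mat., \textbf{55} (2011), 123--150.

\bibitem{AO} J. Assaad and E. M. Ouhabaz, \emph{Riesz transforms of
Schr\"odinger operators on manifolds}, J. Geom. Anal., \textbf{22} (2012),
1108--1136.

\bibitem{Au} P. Auscher, \emph{On necessary and sufficient conditions for
$L^p$-estimates of Riesz transforms associated to elliptic operators on
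$\mathbb R^n$ and related estimates}, Mem. Amer. Math. Soc., \textbf{186}
(2007), no. 871.

\bibitem{AE} P. Auscher and M. Egert, \emph{Boundary Value Problems and Hardy
Spaces for Elliptic Systems with Block Structure}, Birkh\"auser, 2023;
arXiv:2012.02448.

\bibitem{Ba} A. Barton, \emph{Gradient estimates and the fundamental solution
for higher-order elliptic systems with rough coefficients}, Manuscripta Math.,
\textbf{151} (2016), 375--418.

\bibitem{BK03} S. Blunck and P. C. Kunstmann, \emph{Calder\'on--Zygmund theory
for non-integral operators and the $H^\infty$ functional calculus}, Rev. Mat.
Iberoamericana, \textbf{19} (2003), 919--942.

\bibitem{BK04} S. Blunck and P. C. Kunstmann, \emph{Weak type $(p,p)$ estimates
for Riesz transforms}, Math. Z., \textbf{247} (2004), 137--148.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds},
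arXiv:2609.23503.

\bibitem{CD} T. Coulhon and X. T. Duong, \emph{Riesz transforms for
$1\le p\le2$}, Trans. Amer. Math. Soc., \textbf{351} (1999), 1151--1169.

\bibitem{Da} E. B. Davies, \emph{Uniformly elliptic operators with measurable
coefficients}, J. Funct. Anal., \textbf{132} (1995), 141--169.

\bibitem{DDY} Q. Deng, Y. Ding and X. Yao, \emph{Riesz transforms associated
with higher-order Schr\"odinger type operators}, arXiv:1603.08171.

\bibitem{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with
non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana, \textbf{15}
(1999), 233--265.

\bibitem{GM} F. Gregorio and S. Mildner, \emph{Fourth-order Schr\"odinger type
operator with singular potentials}, arXiv:1601.05243.

\bibitem{HM} S. Hofmann and J. M. Martell, \emph{$L^p$ bounds for Riesz
transforms and square roots associated to second order elliptic operators},
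Publ. Mat., \textbf{47} (2003), 497--515.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd
edition, Springer-Verlag, 1980.

\bibitem{Ou} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz
transforms of elliptic operators and magnetic Schr\"odinger operators},
arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$},
arXiv:2608.18068.

\bibitem{Sh} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for
second order elliptic operators}, Ann. Inst. Fourier, \textbf{55} (2005),
173--197.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press, 1970.

\end{thebibliography}
\end{document}
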